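\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\title{Monotone Committee Elections with\\ Constant-Factor Proportionality for Solid Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Single Transferable Vote, a winning candidate can lose her seat because some voters rank her higher. A problem going back to Woodall (1994) asks for a deterministic rule that avoids this failure of monotonicity and is proportional for solid coalitions. This paper solves the problem up to an absolute constant. For every committee size, I construct an anonymous, deterministic and monotone rule under which a solid coalition with more than $4.911\,\ell$ Droop quotas obtains $\ell$ seats, for all $\ell$ at once. For every $\varepsilon\in(0,1]$, a rule of the same family needs only $(1+\varepsilon)\ell+O(\log(2/\varepsilon))$ quotas. Neither bound depends on the number of seats, candidates or voters, and both allow ties and truncated ballots. The rules minimize the largest shortfall in a family of transportation problems from voters to winners. For a coalition's first seat under strict rankings, four quotas suffice, and one quota suffices if seats may stay vacant. The problem with the exact quota and all seats filled remains open.

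Keywords: committee elections, proportionality for solid coalitions, candidate monotonicity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many elections use ranked ballots to fill several seats in proportion to the voters' support. This paper asks how much proportionality such an election can guarantee if gaining support must never cost a candidate her seat. I show that the loss is at most a constant factor for every coalition, and that the factor can be brought arbitrarily close to one for large coalitions.

The standard requirement is \emph{proportionality for solid coalitions} (PSC), due to Dummett (1984). With $n$ voters and $k$ seats, let $q=n/(k+1)$ be the Droop quota. PSC says that if more than $\ell q$ voters rank a set of at least $\ell$ candidates above everyone else, then $\ell$ candidates from that set are elected. The Single Transferable Vote (STV) has this property. It fails \emph{monotonicity}, which requires a winner to remain a winner when she is moved up on some ballots and nothing else changes.

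\begin{example}\label{ex:stv}
There are $150$ voters, two seats and four candidates. The ballots are
\[
40: a\succ c\succ b\succ d,\qquad 31: b\succ c\succ a\succ d,\qquad 28: c\succ a\succ b\succ d,\qquad 51: d\succ a\succ b\succ c .
\]
Under STV a candidate needs $51$ votes, so $d$ is elected without a surplus. Then $c$ is eliminated, and her votes elect $a$. Suppose that four voters of the second group move $a$ to the top. Now $b$ has only $27$ votes and is eliminated first. Her votes elect $c$, and $a$ loses.
\end{example}

Whether some deterministic rule satisfies both requirements is a question that goes back to Woodall (1994, 1997); see Aziz and Lee (2020) and Peters (2024). The example shows the difficulty with rules that proceed in rounds. Raising one candidate changes an early decision about other candidates, and that decision changes the rest of the count.

I therefore judge a committee as a whole. Fix a losing candidate $c$, and try to send each voter to a winner whom she likes at least as much as $c$, with at most $Q$ voters per winner. Some voters may be left over. The \emph{shortfall} of the committee is the largest unavoidable leftover, taken over all losers $c$. The rule elects a committee of least shortfall. This rule is monotone for a simple reason (Theorem~\ref{thm:monotone}), and a small shortfall protects every solid coalition (Lemma~\ref{lem:psc}). The work lies in proving that a committee with a small shortfall always exists.

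The main result is Theorem~\ref{thm:constant}. For a suitable $Q$, a solid coalition obtains $\ell$ seats as soon as it has more than
\[
\big(4.911+3.508\,(\ell-1)\big)\,q\;\le\;4.911\,\ell q
\]
members. To my knowledge, no deterministic monotone rule was previously known to satisfy PSC up to any constant factor. Theorem~\ref{thm:large} uses a smaller capacity and replaces this threshold by
\[
(1+\varepsilon)\big(\ell+7\ln(1/\varepsilon)+11\big)\,q .
\]
Thus a coalition receives nearly its full entitlement once that entitlement passes a constant, however large the committee is.

Theorem~\ref{thm:first} concerns the first seat of a coalition and uses a different construction. It lowers the threshold to $4q$, and to the exact quota $q$ if the rule may elect fewer than $k$ candidates. I do not obtain exact PSC with all seats filled. Appendix~\ref{app:example} works through the constructions in Example~\ref{ex:stv}.

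\section{Literature Review}

The closest paper is Peters (2024), which reconciles PSC with monotonicity by relaxing the form of the outcome. It gives a monotone lottery over PSC committees, and it shows that the set of all PSC committees is a monotone correspondence. I keep a single deterministic outcome and relax the quota. Aziz and Lee (2020) extend PSC to ballots with ties. Their Expanding Approvals Rule satisfies the extension together with weaker forms of monotonicity, and I use their notion of a solid coalition. Aziz, Lederer, Peters, Peters, and Ritossa (2024) show that PSC is compatible with \emph{committee} monotonicity, a different axiom about adding seats. Kwacz, Papasotiropoulos, and Skowron (2026) study their rule under feasibility constraints. For the monotonicity and proportionality of the classical rules, see Doron and Kronick (1977) and Elkind, Faliszewski, Skowron, and Slinko (2017).

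A second literature looks for committees such that few voters prefer any one outsider to all the members. These are the undominated or locally stable committees of Elkind, Lang, and Saffidine (2015) and Aziz, Elkind, Faliszewski, Lackner, and Skowron (2017). Their objective is the shortfall with unlimited capacity. Jiang, Munagala, and Wang (2020) bound it by $O(n/k)$, by rounding a lottery and recursing on the voters who remain unserved. Charikar, Lassota, Ramakrishnan, Vetta, and Wang (2025) improve the constant. Song, Nguyen, and Lin (2026) reach $4.9108\ldots$ with a Lindahl equilibrium for ordinal preferences.

My existence proof takes from these papers the use of an equilibrium with voter-specific thresholds, the recursion with geometrically shrinking budgets, and the resulting constant. Their results protect only the first seat of a coalition, because one popular winner can satisfy any number of voters. The new step is to impose capacities, in the spirit of Monroe (1995), without losing anything in the constant. To do so I ration over-demanded candidates inside the equilibrium. Theorem~\ref{thm:large} also needs a different rounding, in which every winner is filled to capacity.

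Two classical tools appear as well. The formula for the shortfall comes from the supply--demand theorem of Gale (1957). The counting argument in Lemma~\ref{lem:sampling} is an instance of the sampling lemma of G\"artner and Welzl (2001).

\section{Framework}\label{sec:frame}

Let $N$ be a set of $n$ voters, let $C$ be a finite set of candidates, and let $1\le k<|C|$. Write $q=n/(k+1)$. A \emph{profile} $P$ gives each voter $i$ a complete and transitive relation $\succsim_i$ on $C$, with strict part $\succ_i$. A truncated ballot is the case in which the unlisted candidates are tied at the bottom. A \emph{rule} maps each profile to one set of exactly $k$ candidates.

A profile $P'$ is obtained from $P$ by \emph{raising} $z$ if the two profiles agree on $C\setminus\{z\}$ and, for all $i$ and $b$,
\[
z\succsim_i b\ \Rightarrow\ z\succsim'_i b,
\qquad\qquad
z\succ_i b\ \Rightarrow\ z\succ'_i b .
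\]

\begin{definition}[Monotonicity]
A rule $R$ is \emph{monotone} if $z\in R(P)$ implies $z\in R(P')$ whenever $P'$ is obtained from $P$ by raising $z$.
\end{definition}

A \emph{solid coalition} is a pair $(V,S)$ of nonempty sets $V\subseteq N$ and $S\subseteq C$ such that $c\succsim_i b$ for all $i\in V$, $c\in S$ and $b\notin S$. Let
\[
\bar S=\{b\in C:\ b\succsim_i c\text{ for some }i\in V\text{ and }c\in S\}.
\]
If the voters in $V$ rank $S$ strictly above the other candidates, then $\bar S=S$.

\begin{definition}[Seats of a coalition]
A set of winners $W$ \emph{gives $\ell$ seats} to the solid coalition $(V,S)$ if $|W\cap\bar S|\ge\min\{\ell,|S|\}$.
\end{definition}

Exact PSC requires $\ell$ seats whenever $|V|>\ell q$, for every integer $\ell\ge1$. PSC \emph{up to a factor} $\alpha$ requires them whenever $|V|>\alpha\ell q$.

The proofs remove candidates and parts of voters as they proceed, so I define the shortfall more generally. A \emph{weighted election} $(B,w)$ consists of a set $B\subseteq C$ and weights $w_i\ge0$ on the voters, with total $\nu=\sum_i w_i$. For $W\subseteq B$, $c\in B\setminus W$ and $A\subseteq W$, put
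\[
U_i(c,W)=\{b\in W:\ b\succsim_i c\},
\qquad
r_{c,W}(A)=\sum_{i:\ U_i(c,W)\subseteq A}w_i .
\]

\begin{definition}[Shortfall]
The \emph{shortfall} of $W$ at capacity $Q>0$ is
\begin{equation}\label{eq:shortfall}
\sigma_Q(W)=\max_{c\in B\setminus W}\ \max_{A\subseteq W}\ \big(r_{c,W}(A)-Q|A|\big),
\end{equation}
with $\sigma_Q(B)=0$. Unless stated otherwise, $B=C$ and all weights equal one.
\end{definition}

The voters counted in $r_{c,W}(A)$ can be sent only to $A$, which has room for $Q|A|$ of them. By the theorem of Gale (1957), this is the only obstruction.\footnote{In the present setting the theorem says the following. Suppose that voter $i$ supplies $w_i$, that she may ship only to $U_i(c,W)$, and that each winner accepts at most $Q$. Then the least total weight that must remain unshipped is $\max_{A\subseteq W}\big(r_{c,W}(A)-Q|A|\big)$. The proofs below work directly with \eqref{eq:shortfall}.} Taking $A=\emptyset$ shows that the shortfall is nonnegative. Also $\sigma_Q(\emptyset)\le\nu$.

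\section{Monotone and Proportional Rules}\label{sec:main}

\subsection{The Least-Shortfall Rule}

Fix a linear order on the $k$-element subsets of $C$. For a capacity $Q$ that does not depend on the ballots, let $R_Q$ elect the $k$-element set of least shortfall $\sigma_Q$, taking the earliest one in case of a tie. This rule is anonymous, and it uses the names of the candidates only to break ties.

\begin{theorem}[Monotonicity]\label{thm:monotone}
The rule $R_Q$ is monotone for every $Q>0$.
\end{theorem}

\begin{proof}
Let $P'$ be obtained from $P$ by raising $z$, and mark quantities at $P'$ with a prime.

Suppose that $z\in W$. Then $U'_i(c,W)\supseteq U_i(c,W)$ for every voter $i$ and every $c\notin W$. Hence no value $r_{c,W}(A)$ increases, and $\sigma'_Q(W)\le\sigma_Q(W)$.

Suppose that $z\notin W$. Then $U'_i(c,W)=U_i(c,W)$ for every loser $c\ne z$, and $U'_i(z,W)\subseteq U_i(z,W)$. Hence $\sigma'_Q(W)\ge\sigma_Q(W)$.

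Now let $W=R_Q(P)$ and $W'=R_Q(P')$, and assume that $z\in W\setminus W'$. Then
\[
\sigma'_Q(W)\le\sigma_Q(W)\le\sigma_Q(W')\le\sigma'_Q(W')\le\sigma'_Q(W).
\]
So $W$ and $W'$ are tied at both profiles. Each must then precede the other in the fixed order, which is impossible.
\end{proof}

The next lemma turns a bound on the shortfall into a guarantee for all solid coalitions.

\begin{lemma}[Shortfall and seats]\label{lem:psc}
If $\sigma_Q(W)\le E$, then $W$ gives $\ell$ seats to every solid coalition $(V,S)$ with $|V|>E+(\ell-1)Q$.
\end{lemma}

\begin{proof}
If $S\subseteq W$, there is nothing to prove. Otherwise take $c\in S\setminus W$ and $A=W\cap\bar S$. Every $i\in V$ has $U_i(c,W)\subseteq A$, by the definition of $\bar S$. Therefore
\[
E+(\ell-1)Q<|V|\le r_{c,W}(A)\le E+Q|A|,
\]
and so $|A|\ge\ell$.
\end{proof}

It remains to exhibit, at each profile, one committee with a small shortfall. The procedure that finds it need not be monotone, since it serves only to bound the minimum. Three observations simplify the search.

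\begin{lemma}\label{lem:basic}
In any weighted election, $\sigma_Q(W)$ does not increase when $Q$ increases or when $W$ is enlarged. It does not decrease when ties on the ballots are broken.
\end{lemma}

\begin{proof}
The claim about $Q$ is immediate. Let $W\subseteq W^+$. If $W^+=B$, its shortfall is zero. Otherwise take $c\in B\setminus W^+$ and $A\subseteq W^+$. The inclusion $U_i(c,W^+)\subseteq A$ implies $U_i(c,W)\subseteq A\cap W$, so
\[
r_{c,W^+}(A)-Q|A|\le r_{c,W}(A\cap W)-Q|A\cap W|\le\sigma_Q(W).
\]
Finally, breaking ties can only shrink the sets $U_i(c,W)$.
\end{proof}

Hence it suffices to find a set of \emph{at most} $k$ candidates for a profile of \emph{strict} rankings. All rankings in Lemmas~\ref{lem:compose}--\ref{lem:large} are strict.

\subsection{Rounds and Rationed Thresholds}

The committee is built in rounds. Each round elects some candidates and ships part of the voters' weight to them.

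\begin{definition}[Round]\label{def:round}
A \emph{$(Q,D)$-round} in a weighted election $(B,w)$ is a set $X\subseteq B$ with a map $f:N\times X\to\mathbb R_+$ such that
\begin{enumerate}
\item[(i)] $\sum_{b\in X}f(i,b)\le w_i$ for every $i\in N$;
\item[(ii)] $\sum_{i}f(i,b)\le Q$ for every $b\in X$;
\item[(iii)] $\sum_i\sum_{b\in X:\,c\succ_i b}f(i,b)\le D$ for every $c\in B\setminus X$.
\end{enumerate}
Its \emph{residual election} is $(B\setminus X,w')$, where $w'_i=w_i-\sum_{b\in X}f(i,b)$. Write $\nu'=\sum_iw'_i$.
\end{definition}

\begin{lemma}[Composition]\label{lem:compose}
Let $(X,f)$ be a $(Q,D)$-round, and let $Y\subseteq B\setminus X$ have shortfall at most $E'$ at capacity $Q$ in the residual election. Then $\sigma_Q(X\cup Y)\le D+E'$ in $(B,w)$.
\end{lemma}

\begin{proof}
Put $W=X\cup Y$. The claim is trivial if $W=B$. Otherwise fix $c\in B\setminus W$ and $A\subseteq W$, and let $V=\{i:U_i(c,W)\subseteq A\}$. The weight of $V$ has three parts.

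The part shipped to $A\cap X$ is at most $Q|A\cap X|$, by (ii). The part shipped to $X\setminus A$ is at most $D$, by (iii), because every voter in $V$ prefers $c$ to every member of $X\setminus A$. The residual part is at most $E'+Q|A\cap Y|$, because $U_i(c,Y)\subseteq A\cap Y$ for all $i\in V$. The sum is at most $D+E'+Q|A|$.
\end{proof}

The rounds come from the following equilibrium. Candidate $c$ is elected to the extent $x_c$. Voter $i$ accepts $c$ to the extent $a_{ic}$, and she accepts an initial segment of her ranking. If the demand for $c$ exceeds $D$, only a share $s_c$ of it is served.

\begin{lemma}[Rationed thresholds]\label{lem:eq}
Let $(B,w)$ be a weighted election, let $0<D<\nu$, and let $\varphi>0$. Then either $|B|\le\varphi\nu/D$, or there are numbers $x_c,s_c,a_{ic}\in[0,1]$, for $c\in B$ and $i\in N$, with the following properties, where $d_c=\sum_iw_ia_{ic}$:
\begin{enumerate}
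\item[(a)] $s_cd_c\le D$, with equality if $x_c>0$;
\item[(b)] $d_c\le D$ if $x_c<1$;
\item[(c)] if $a_{ib}>0$ and $c\succ_i b$, then $a_{ic}=1$;
\item[(d)] $\sum_{c}a_{ic}x_cs_c=\varphi$ for every $i$;
\item[(e)] $\sum_cx_c=\varphi\nu/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $m=|B|>\varphi\nu/D$. Let $h_i(c)$ be the number of candidates in $B$ that $i$ prefers to $c$, and write $[y]_0^u=\min\{u,\max\{0,y\}\}$. For $(x,t)\in[0,1]^B\times[0,m]^N$, define
\[
a_{ic}=\big[t_i-h_i(c)\big]_0^1,\qquad
d_c=\sum_iw_ia_{ic},\qquad
s_c=\frac{D}{\max\{D,d_c\}},\qquad
g_i=\sum_ca_{ic}x_cs_c .
\]
The map
\[
x_c\mapsto\big[x_c+d_c-D\big]_0^1,\qquad t_i\mapsto\big[t_i+\varphi-g_i\big]_0^m
\]
is continuous and sends the box to itself. By Brouwer's theorem it has a fixed point, which I use from now on.

At the fixed point, $d_c>D$ implies $x_c=1$, and $d_c<D$ implies $x_c=0$. Since $s_cd_c=\min\{d_c,D\}$, this gives (a) and (b). If $a_{ib}>0$ and $c\succ_ib$, then $t_i>h_i(b)\ge h_i(c)+1$, which gives (c).

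If $g_i>\varphi$, then $t_i=0$ and so $g_i=0$, a contradiction. Hence $g_i\le\varphi$ for all $i$. By (a),
\begin{equation}\label{eq:budget}
D\sum_cx_c=\sum_cx_cs_cd_c=\sum_iw_ig_i\le\varphi\nu .
\end{equation}

Suppose that $g_i<\varphi$ for some $i$. Then $t_i=m$, so $\sum_cx_cs_c=g_i<\varphi$. It follows that $g_j<\varphi$ and $t_j=m$ for every voter $j$. Thus $d_c=\nu>D$ and $x_c=1$ for every $c$. Now \eqref{eq:budget} gives $m\le\varphi\nu/D$, contrary to the assumption. This proves (d). Equality then holds in \eqref{eq:budget}, which is (e).
\end{proof}

Both roundings below use the same consequence of (b) and (c).

\begin{lemma}\label{lem:envy}
Take $x,s,a$ as in Lemma~\ref{lem:eq}. Let $X\subseteq B$ contain every $c$ with $x_c=1$. Let $f:N\times X\to\mathbb R_+$ satisfy Definition~\ref{def:round}(i), with $f(i,b)>0$ only if $a_{ib}>0$. Then $f$ satisfies Definition~\ref{def:round}(iii).
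\end{lemma}

\begin{proof}
Let $c\in B\setminus X$. A voter who ships weight to a candidate below $c$ has $a_{ic}=1$, by (c), and she ships at most $w_i$ in total. The sum in (iii) is therefore at most $d_c$. Since $x_c<1$, property (b) gives $d_c\le D$.
\end{proof}

\subsection{A Constant Factor for Every Coalition}

Let
\[
\eta=\frac{7/2}{1-(7/2)\,e^{-5/2}} .
\]
Since $(7/2)e^{-5/2}<0.2873$, we have $\eta<3.5/0.7127<4.911$.

\begin{lemma}[Random rounding]\label{lem:constant}
For every weighted election $(B,w)$ and every $E>0$, there is a set $W\subseteq B$ with
\[
|W|\le\eta\,\nu/E\qquad\text{and}\qquad\sigma_{5E/7}(W)\le E .
\]
\end{lemma}

\begin{proof}
Use induction on $|B|$, for all $w$ and $E$ at once. If $B=\emptyset$ or $\nu\le E$, take $W=\emptyset$. Otherwise apply Lemma~\ref{lem:eq} with $D=5E/7$ and $\varphi=5/2$, so that $\varphi\nu/D=(7/2)\nu/E$. If $|B|\le(7/2)\nu/E$, take $W=B$. In the remaining case we have numbers $x,s,a$ satisfying (a)--(e).

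\emph{The round.} Form $X$ by including each $c\in B$ independently with probability $x_c$, and consider only outcomes of positive probability. Each voter goes down her ranking. At each $b\in X$ she ships the fraction $a_{ib}s_b$ of the weight that she still holds:
\[
f(i,b)=w_i\,a_{ib}s_b\prod_{c\in X:\,c\succ_ib}(1-a_{ic}s_c).
\]
Condition (i) of Definition~\ref{def:round} holds by construction. Candidate $b$ receives at most $s_bd_b\le D$, by (a). Lemma~\ref{lem:envy} gives (iii). So $(X,f)$ is a $(D,D)$-round.

\emph{Its cost.} By (e), $\mathbb E|X|=(7/2)\nu/E$. By independence and (d),
\[
\mathbb E\,w'_i=w_i\prod_{c\in B}(1-x_ca_{ic}s_c)\le w_i\,e^{-5/2}.
\]
Put $E'=2E/7$. Then
\[
\mathbb E\Big[\,|X|+\eta\frac{\nu'}{E'}\Big]\le\Big(\frac72+\frac72\,e^{-5/2}\eta\Big)\frac{\nu}{E}=\eta\frac{\nu}{E},
\]
by the definition of $\eta$. Fix an outcome with $|X|+\eta\nu'/E'\le\eta\nu/E$. In this outcome $X\ne\emptyset$, since otherwise $\nu'=\nu>0$ and the inequality fails.

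\emph{The recursion.} The residual election has fewer candidates. By induction it contains a set $Y$ with $|Y|\le\eta\nu'/E'$ and shortfall at most $E'$ at capacity $5E'/7$. By Lemma~\ref{lem:basic}, the same bound holds at the larger capacity $D$. The set $W=X\cup Y$ has at most $\eta\nu/E$ members, and Lemma~\ref{lem:compose} gives $\sigma_D(W)\le D+E'=E$.
\end{proof}

\begin{theorem}[Constant-factor PSC]\label{thm:constant}
Let $Q=3.508\,q$. The rule $R_Q$ is monotone. At every profile and for every $\ell\ge1$, it gives $\ell$ seats to each solid coalition $(V,S)$ with
\[
|V|>\big(4.911+3.508\,(\ell-1)\big)\,q .
\]
In particular, it satisfies PSC up to the factor $4.911$.
\end{theorem}

\begin{proof}
Monotonicity is Theorem~\ref{thm:monotone}. Given a profile, break its ties and apply Lemma~\ref{lem:constant} with $B=C$, unit weights and $E=4.911\,q$. The resulting set has size at most $\eta(k+1)/4.911<k+1$, hence at most $k$. Extend it to a set of size $k$. Since $5E/7\le Q$, Lemma~\ref{lem:basic} shows that this set has shortfall at most $E$ at capacity $Q$ in the original profile. The same is then true of the committee elected by $R_Q$, and Lemma~\ref{lem:psc} applies.
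\end{proof}

\subsection{Nearly Exact Proportionality for Large Coalitions}

The threshold in Lemma~\ref{lem:psc} grows by $Q$ with each additional seat. To bring $Q$ close to $q$, almost every winner has to be filled to capacity. A greedy rounding achieves this.

\begin{lemma}[Greedy rounding]\label{lem:greedy}
Let $(B,w)$ be a weighted election with $\nu>2Q$ and $|B|>\nu/Q$. Then there is a $(Q,2Q)$-round $(X,f)$ with $Q|X|=\nu-\nu'$ and $\nu'\le\frac34\nu$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:eq} with $D=2Q$ and $\varphi=2$. Since $|B|>\varphi\nu/D$, we obtain $x,s,a$ satisfying (a)--(e).

Start with $X=\{c:x_c=1\}$, and set $f(i,c)=w_ia_{ic}s_c/2$ for $c\in X$. Each of these candidates receives exactly $Q$, by (a). Each voter ships at most $w_i$, by (d).

Let $w'$ denote the current residual weights. As long as some $c\in B\setminus X$ has $\sum_jw'_ja_{jc}\ge Q$, add $c$ to $X$, set
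\[
f(i,c)=Q\,\frac{w'_ia_{ic}}{\sum_jw'_ja_{jc}}\le w'_i ,
\]
and update $w'$. When this process stops, every member of $X$ has received exactly $Q$, so $Q|X|=\nu-\nu'$. By Lemma~\ref{lem:envy}, $(X,f)$ is a $(Q,2Q)$-round.

To bound $\nu'$, multiply (d) by the final residual weight $w'_i$ and sum over the voters:
\[
2\nu'=\sum_{c\in B}x_cs_c\sum_iw'_ia_{ic}.
\]
A term with $c\in X$ is at most $s_cd_c\le2Q$. A term with $c\notin X$ is at most $Qx_c$, because the process has stopped. By (e), $\sum_cx_c=\nu/Q$. Hence
\[
2\nu'\le2Q|X|+\nu=2(\nu-\nu')+\nu,
\]
which gives $\nu'\le\frac34\nu$.
\end{proof}

I run this round a fixed number of times and then finish with Lemma~\ref{lem:constant}. That last step uses capacity inefficiently, but it is applied to only a small part of the electorate.

\begin{lemma}\label{lem:large}
For every weighted election $(B,w)$, every $Q>0$ and every integer $J\ge0$, there is a set $W\subseteq B$ with
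\[
|W|\le\Big(1+2.6\,\big(\tfrac34\big)^J\Big)\frac{\nu}{Q}\qquad\text{and}\qquad\sigma_Q(W)\le(2J+2)\,Q .
\]
\end{lemma}

\begin{proof}
Use induction on $J$. For $J=0$, apply Lemma~\ref{lem:constant} with $E=7Q/5$, and note that $5\eta/7<3.6$.

Let $J\ge1$. If $\nu\le2Q$, take $W=\emptyset$. If $|B|\le\nu/Q$, take $W=B$. Otherwise take the round $(X,f)$ of Lemma~\ref{lem:greedy}, and let $Y$ be the set given by the case $J-1$ in the residual election. By Lemma~\ref{lem:compose}, $W=X\cup Y$ has shortfall at most $2Q+2JQ$. Its size is at most
\[
\frac{\nu-\nu'}{Q}+\Big(1+2.6\,\big(\tfrac34\big)^{J-1}\Big)\frac{\nu'}{Q}\le\Big(1+2.6\,\big(\tfrac34\big)^{J}\Big)\frac{\nu}{Q}.\qedhere
\]
\end{proof}

\begin{theorem}[Large coalitions]\label{thm:large}
Let $0<\varepsilon\le1$ and $Q=(1+\varepsilon)q$. The rule $R_Q$ is monotone. At every profile and for every $\ell\ge1$, it gives $\ell$ seats to each solid coalition $(V,S)$ with
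\[
|V|>(1+\varepsilon)\big(\ell+7\ln(1/\varepsilon)+11\big)\,q .
\]
\end{theorem}

\begin{proof}
Monotonicity is Theorem~\ref{thm:monotone}. Let $J=\lceil\ln(3/\varepsilon)/\ln(4/3)\rceil$, so that $2.6\,(3/4)^J<\varepsilon$. Break ties and apply Lemma~\ref{lem:large} with $B=C$ and unit weights. The resulting set has fewer than $(1+\varepsilon)n/Q=k+1$ members. Since $\ln(4/3)>2/7$ and $7\ln3<8$,
\[
2J+2\le7\ln(3/\varepsilon)+4\le7\ln(1/\varepsilon)+12 .
\]
By Lemma~\ref{lem:basic}, the committee elected by $R_Q$ therefore has shortfall at most $\big(7\ln(1/\varepsilon)+12\big)Q$. Lemma~\ref{lem:psc} completes the proof.
\end{proof}

\section{The First Seat under Strict Rankings}\label{sec:first}

The factor in Theorem~\ref{thm:constant} is largest for $\ell=1$, where it matches the best known bound for undominated committees. This section shows that a monotone rule can do better for the first seat without improving that bound. Rankings are strict throughout, so $(V,S)$ is solid exactly when $S$ is an initial segment of every ballot in $V$.

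The construction first allows the number of winners to vary. Fix a priority order on the candidates, a nonempty set $B\subseteq C$ and an integer $h\ge0$, and restrict all ballots to $B$. Call a nonempty set $S\subseteq B$ \emph{critical} if it is an initial segment of more than $n/(h+1)$ ballots. Let $G_{B,h}(P)$ consist of the highest-priority member of each inclusion-minimal critical set.

\begin{lemma}\label{lem:vacant}
The set $G_{B,h}(P)$ has at most $h$ members and meets every critical set. If $z\in G_{B,h}(P)$ and $P'$ is obtained from $P$ by raising $z$, then $z\in G_{B,h}(P')$.
\end{lemma}

\begin{proof}
Two initial segments of one ballot are nested. Distinct minimal critical sets are not nested, so they are supported by disjoint groups of voters. Each group has more than $n/(h+1)$ members, so there are at most $h$ such sets. Every critical set contains a minimal one, and therefore contains a member of $G_{B,h}(P)$.

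Let $z$ be the highest-priority member of a minimal critical set $S$ at $P$. Raising $z$ preserves every initial segment that contains $z$. So $S$ is critical at $P'$, and it contains a set $S'$ that is minimal critical at $P'$. Raising $z$ creates no initial segment that omits $z$. If $z\notin S'$, then $S'$ was already critical at $P$, contrary to the minimality of $S$. Hence $z\in S'\subseteq S$, and $z$ has the highest priority in $S'$.
\end{proof}

Filling the vacant seats from a fixed list can destroy monotonicity, because raising a listed candidate can reduce the number of vacancies. I avoid this by deleting the listed candidates from the ballots before the vacancies are counted. The next lemma protects the coalitions that support only listed candidates.

\begin{lemma}[Sampling]\label{lem:sampling}
Let $F\subseteq C$ have $k$ members, where $k\ge4h-1$ and $h\ge0$. There is a set $Z\subseteq F$ with $|Z|\le k-h$ such that each $c\in F\setminus Z$ is ranked above all of $Z$ by at most $n/(h+1)$ voters.
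\end{lemma}

\begin{proof}
Let $X$ be a uniformly random subset of $F$. Call $c\in F$ \emph{strong} if more than $n/(h+1)$ voters rank $c$ above all of $X\setminus\{c\}$. At most $h$ members of $X$ are strong, since each voter has at most one favorite in $X$. The event that $c$ is strong is independent of the event $c\in X$, which has probability $1/2$. So the expected number of strong candidates outside $X$ equals the expected number inside $X$, and is at most $h$.

Let $Z$ consist of $X$ and all strong candidates. Its expected size is at most $k/2+h$. In some outcome, therefore, $|Z|\le\lfloor k/2\rfloor+h\le k-h$, where the last step uses $\lceil k/2\rceil\ge2h$. A candidate in $F\setminus Z$ is not strong, so at most $n/(h+1)$ voters rank her above all of $X$. The same bound holds for the larger set $Z$.
\end{proof}

\begin{theorem}[The first seat]\label{thm:first}
Suppose that rankings are strict.
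\begin{enumerate}
\item[(i)] There is a monotone map from profiles to sets of at most $k$ candidates that gives a seat to every solid coalition with more than $q$ members.
\item[(ii)] There is a monotone rule, electing exactly $k$ candidates, that gives a seat to every solid coalition with at least $4q$ members.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{For (i).} Take $G_{C,k}$ and apply Lemma~\ref{lem:vacant}.

\emph{For (ii).} Fix a set $F$ of $k$ candidates and let $h=\lfloor(k+1)/4\rfloor$. Then $k\ge4h-1$ and $n/(h+1)<4q$. The rule first elects $G=G_{C\setminus F,\,h}(P)$. It then restricts the ballots to $F$ and elects a set $H\subseteq F$ of size $k-|G|$ by the least-shortfall rule with capacity $Q=n$. If $G$ is empty, this means $H=F$.

Consider raising a winner $z$. If $z\in G$, she remains elected by Lemma~\ref{lem:vacant}. If $z\in H$, the ballots restricted to $C\setminus F$ do not change. Hence neither $G$ nor the size of $H$ changes, and $z$ remains elected by Theorem~\ref{thm:monotone}.

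Let $(V,S)$ be solid with $|V|\ge4q$. If $S\not\subseteq F$, then $S\setminus F$ is critical for the ballots restricted to $C\setminus F$, so $G$ meets $S$. Suppose that $S\subseteq F$. At capacity $n$, all terms of \eqref{eq:shortfall} with $A\ne\emptyset$ are nonpositive. The set $Z$ of Lemma~\ref{lem:sampling} thus has shortfall at most $n/(h+1)$ in the election on $F$. Since $|Z|\le k-h\le|H|$, Lemma~\ref{lem:basic} and the choice of $H$ give the same bound for $H$. By Lemma~\ref{lem:psc}, applied to the election on $F$, the set $H$ meets $S$.
\end{proof}

\section{Concluding Remarks}

Monotonicity costs at most a constant factor in proportionality for solid coalitions. This holds for a deterministic rule that fills every seat, for all entitlements at once, and for ballots with ties. Any impossibility theorem for Woodall's problem must therefore rest on coalitions that are within a factor $4.911$ of their quota.

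Two questions remain. The first is the exact problem. Charikar, Lassota, Ramakrishnan, Vetta, and Wang (2025) present elections, credited to Zbarsky, in which every committee of size $k$ is ranked below some outsider by a fraction of the voters arbitrarily close to $2/(k+1)$. In those elections every committee has shortfall at least nearly $2q$, so Lemma~\ref{lem:psc} cannot certify a factor below two. The second question is computational. The rule $R_Q$ runs in polynomial time for each fixed $k$, but I do not know a monotone rule with the same guarantees whose running time is also polynomial in $k$.

\newpage
\appendix
\section{The Constructions in Example~\ref{ex:stv}}\label{app:example}

Let $P$ be the first profile of Example~\ref{ex:stv}. Let $P'$ be the second, in which four ballots $b\succ c\succ a\succ d$ have become $a\succ b\succ c\succ d$. Here $q=50$.

\subsection{The Least-Shortfall Rule}

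Take $Q=60$, which is the case $\varepsilon=1/5$ of Theorem~\ref{thm:large}. Consider $W=\{c,d\}$ and the loser $a$ at $P$. The sets $U_i(a,W)$ of the four groups are $\emptyset$, $\{c\}$, $\{c\}$ and $\{d\}$. For $A=\emptyset$, $\{c\}$, $\{d\}$ and $\{c,d\}$, the terms of \eqref{eq:shortfall} are
\[
40,\qquad 99-60=39,\qquad 91-60=31,\qquad 150-120=30 .
\]
For the loser $b$ they are $31$, $39$, $22$ and $30$. Thus $\sigma_{60}(\{c,d\})=40$. Table~\ref{tab:example} gives the values for all six committees.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
&\multicolumn{3}{c}{Containing $a$}&\multicolumn{3}{c}{Not containing $a$}\\
\cmidrule(lr){2-4}\cmidrule(lr){5-7}
Profile&$\{a,b\}$&$\{a,c\}$&$\{a,d\}$&$\{b,c\}$&$\{b,d\}$&$\{c,d\}$\\
\midrule
$P$ &51&51&59&91&68&40\\
$P'$&51&51&55&95&72&44\\
\bottomrule
\end{tabular}
\caption{Shortfalls at capacity $60$, before and after $a$ is raised.}
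\label{tab:example}
\end{table}

As in the proof of Theorem~\ref{thm:monotone}, raising $a$ weakly lowers the first three entries and weakly raises the last three. The rule elects $\{c,d\}$ at both profiles.

\subsection{The Map of Theorem~\ref{thm:first}(i)}

At both profiles the minimal critical sets are $\{d\}$, with $51$ supporters, and $\{a,c\}$, with $68$. With alphabetical priority, $G_{C,2}$ elects $\{a,d\}$ at $P$, as STV does. It also elects $\{a,d\}$ at $P'$, where STV drops $a$.

\end{document}
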